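\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\BPsi}{B^\alpha_{\Psi,q}(L_p(\Gamma))}
\newcommand{\BPhi}{B^\alpha_{\Phi,q}(L_p(\Gamma))}
\newcommand{\distr}[2]{\langle #1,#2\rangle}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\setlist{itemsep=2pt,topsep=2pt}

\title{Dyadic cells and change of basis in\\ Besov-type spaces generated by spline wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

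\begin{document}
\maketitle

\begin{abstract}
\noindent
On a manifold $\Gamma$ made of smooth patches, Besov-type spaces $\BPsi$ are defined through the coefficients in a biorthogonal spline wavelet basis $\Psi$.
A theorem of Weimar asserts that any two bases from three standard constructions give the same space if $\alpha<D_*-1/2$, where $D_*$ is the smaller of their spline orders.
We present a short proof based on a count of dyadic cells and one approximation estimate in the maximum norm.
It yields the equivalence for $\alpha<D_*-1+\min\{1,1/p\}$, and for all admissible $\alpha$ if the two orders agree.
This covers the original statement unless $p>2$, the orders differ, and $\alpha\geq D_*-1+1/p$.
We show that the original statement is false in all of these remaining cases.
\end{abstract}

\section{Background and motivation}

The convergence rate of an adaptive wavelet method is governed by the Besov regularity of the solution.
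Boundary integral equations, however, are often posed on surfaces which are only patchwise smooth, and there local charts do not provide Besov spaces of high order.
Dahlke and Weimar \cite{DW} therefore defined spaces $\BPsi$ directly by the size of the coefficients in a fixed wavelet basis $\Psi$; see \cite{DHUW} for numerical applications.
One then has to ask whether the choice of $\Psi$ matters.

Weimar \cite{W} studied this question on $d$-dimensional manifolds for the bases of Dahmen and Schneider \cite{DS}, Harbrecht and Stevenson \cite{HS}, and Canuto, Tabacco and Urban \cite{CTU1,CTU2}, which we denote by $\Psi_{\rm DS}$, $\Psi_{\rm HS}$ and $\Psi_{\rm CTU}$.
Each is built from a B-spline of order $D$ and Sobolev regularity $\gamma=D-1/2$, together with a dual generator of order $\tilde D$ and regularity $\tilde\gamma$.
His main result \cite[Thm.~4.3]{W} is the following assertion.
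\begin{itemize}
\item[(E)] \emph{Let $\Psi,\Phi\in\{\Psi_{\rm DS},\Psi_{\rm HS},\Psi_{\rm CTU}\}$, and suppose that $D,\tilde D,\gamma,\tilde\gamma>d/2$ for both bases. Put $D_*:=\min\{D^\Psi,D^\Phi\}$. Then $\BPsi=\BPhi$, with equivalent quasi-norms, for all admissible $(\alpha,p,q)$ with}
\[
0\le\alpha<\min\{D^\Psi,D^\Phi,\gamma^\Psi,\gamma^\Phi\}=D_*-\tfrac12 .
\]
\end{itemize}
In this generality (E) cannot be proved, because it fails whenever
\begin{equation}\label{eq:exception}
D^\Psi\neq D^\Phi,\qquad p>2,\qquad\text{and}\qquad D_*-1+\tfrac1p\le\alpha<D_*-\tfrac12 .
\end{equation}
We prove (E) in every other case, with weaker assumptions on the bases and, for $p<2$ or equal orders, in a larger range of $\alpha$ (Theorem~\ref{thm:main}).
We also give a counterexample for every admissible tuple in \eqref{eq:exception}.
The spaces in \cite{DW,DHUW} have $p\le2$ and are not affected by the correction.

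The argument in \cite{W} follows Frazier and Jawerth \cite{FJ}.
It develops a theory of almost diagonal matrices on sequence spaces over general grids, with a separate reduction for $p\le1$, and then estimates the change of basis matrix through local fractional Sobolev norms, by means of a cancellation lemma that is proved construction by construction.
Another classical route to such results identifies each space with one defined by moduli of smoothness, using Jackson and Bernstein inequalities in $L_p$; see \cite{DP} and \cite[Ch.~3]{Coh}.
We need neither theory.
We keep the change of basis matrix, but look at the block which couples two fixed levels.
Either its rows or its columns have boundedly many non-zero entries, so H\"older's inequality bounds its norm for every $p$.
The entries themselves are estimated in the maximum norm.

The ingredients have precedents.
Treating levels block by block, and counting the fine wavelets which meet the singular support of a coarse one, are familiar devices in matrix compression \cite{DHS,Ste}.
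Tensor products of operators that interpolate at the endpoints are used to cross patch interfaces in \cite{DS} and in \cite{W}.
The number $D-1+1/p$ is the well-known limit for the $L_p$-smoothness of a spline of order $D$; cf.\ \cite{DP}.
Our contribution is to combine these into a direct proof and to determine where (E) holds.

Section~\ref{sect:setting} describes the manifolds, the bases and the spaces.
Section~\ref{sect:change} contains the proof of the equivalence, and Section~\ref{sect:limits} the counterexamples.
In the appendix we read off the required properties of the bases from their construction.
No result of \cite{W} is used.

\medskip
\textbf{Notation:} Both $A\lesssim B$ and $A=O(B)$ mean $A\le CB$, and $A\sim B$ means $A\lesssim B\lesssim A$.
Constants may depend on $\Gamma$, the bases and $(\alpha,p,q)$, but never on levels, on indices, or on the functions and vectors being estimated.
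We write $|\cdot|_p$ for the $\ell_p$-quasi-norm and $\|\cdot\|_p$ for the $L_p$-norm.

\section{Besov-type spaces generated by spline wavelets}\label{sect:setting}

\subsection{Patches, cells and splines}

Let $\Gamma$ be a patchwise smooth $d$-dimensional manifold as in \cite[Sect.~3.1]{W}.
We use only the following structure.
The closure $\overline\Gamma$ is the union of finitely many patches $\kappa_i([0,1]^d)$, where each $\kappa_i$ is a homeomorphism onto its image.
If two different patches $i$ and $l$ meet, then their intersection is $\kappa_i(F)$ for a lower-dimensional face $F$ of $[0,1]^d$, and
\begin{equation}\label{eq:glue}
\kappa_i=\kappa_l\circ\pi\quad\text{on }F
\end{equation}
for some symmetry $\pi$ of the cube.
We put $f_i:=f\circ\kappa_i$.
All integrals over $\Gamma$ are taken in these coordinates; in particular,
\[
\distr fg:=\sum_i\int_{[0,1]^d}f_i\,\overline{g_i}\,dx .
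\]

A \emph{cell of level $j$} is a set $\kappa_i(Q)$, where $Q\subseteq[0,1]^d$ is a closed dyadic cube of side $2^{-j}$.
Its interior and boundary are the images of those of $Q$.
For $D\ge2$ let $S^D_j$ be the space of $C^{D-2}$ functions on $[0,1]$ which are polynomials of degree less than $D$ between consecutive points of $2^{-j}\Z$.
The corresponding nested spaces on $\Gamma$ are
\[
\Sp^D_j:=\bigl\{f\in C(\overline\Gamma)\bigm| f_i\in S^D_j\otimes\dots\otimes S^D_j\text{ for all }i\bigr\},\qquad j\in\N_0 .
\]

\subsection{Biorthogonal spline wavelets}

Let $\Psi$ be a pair $(\psi_{j,\xi})$, $(\tilde\psi_{j,\xi})$ of $\distr\cdot\cdot$-biorthogonal Riesz bases of $L_2(\Gamma)$, where $j\in\N_0$ and $\xi$ runs through a finite set $\nabla_j^\Psi$.

\begin{defi}\label{def:basis}
We call $\Psi$ a \emph{spline wavelet basis of order $D=D^\Psi\geq2$} if there are $c\in\N$ and $\epsilon>0$ such that the following holds for all $j$ and $\xi$.
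\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=*]
\item Both $\psi_{j,\xi}$ and $\tilde\psi_{j,\xi}$ vanish outside a connected union $U^\Psi_{j,\xi}$ of $O(1)$ cells of level $j+c$. Each cell of that level meets $U^\Psi_{j,\xi}$ for $O(1)$ indices $\xi$.
\item We have $\|\psi_{j,\xi}\|_\infty+\|\tilde\psi_{j,\xi}\|_\infty\lesssim2^{jd/2}$ and, on each patch,
\[
|(\tilde\psi_{j,\xi})_i(x)-(\tilde\psi_{j,\xi})_i(y)|\lesssim2^{jd/2}\,(2^j|x-y|)^\epsilon,\qquad x,y\in(0,1)^d .
\]
\item We have $\psi_{j,\xi}\in\Sp^D_{j+c}$. If $j\ge c$, then $\tilde\psi_{j,\xi}$ is orthogonal to $\Sp^D_{j-c}$.
\item If $j\ge c$ and $U^\Psi_{j,\xi}$ lies in the interior of a patch, then, in the coordinates of that patch, $\psi_{j,\xi}$ is orthogonal to constants and $\tilde\psi_{j,\xi}$ is orthogonal to polynomials of degree less than $D$ in each variable.
\end{enumerate}
\end{defi}

These are the usual support, size, spline and moment properties; none of them compares two bases.
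They persist when $c$ is increased or $\epsilon$ is decreased, so we use the same $c$ and $\epsilon$ for any two bases under consideration.
The next lemma is checked in the appendix.

\begin{lemma}\label{lem:constructions}
If $D\ge2$ and $\tilde\gamma>1/2$, then $\Psi_{\rm DS}$, $\Psi_{\rm HS}$ and $\Psi_{\rm CTU}$ are spline wavelet bases of order $D$.
\end{lemma}

The assumption $\gamma,\tilde\gamma>d/2$ in (E) implies both conditions.

\subsection{Definition of the spaces}

We recall the definition from \cite[Sect.~3.3]{W} for bounded $\Gamma$.

\begin{defi}
Let $0<p<\infty$ and $0<q\le\infty$.
The tuple $(\alpha,p,q)$ is \emph{admissible} if $\alpha\ge d\max\{0,1/p-1/2\}$, with $q\le2$ in the case of equality.
For such a tuple put
\[
\beta:=\alpha+d/2-d/p .
\]
The space $\BPsi$ consists of all $u\in L_2(\Gamma)$ for which
\[
\bigl\|u\bigm|\BPsi\bigr\|:=\bigl|\,(2^{j\beta}|a_j|_p)_{j\in\N_0}\bigr|_q
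\]
is finite, where $a_j:=(\distr u{\tilde\psi_{j,\xi}})_{\xi\in\nabla^\Psi_j}$.
\end{defi}

Note that admissibility gives $\alpha\ge0$ and $\beta\ge0$.

\section{Change of basis embeddings}\label{sect:change}

\subsection{Counting and approximation}

Fix $k,n\in\N_0$.
Let $U$ be a set from (W1) of level $k$ and $U'$ one of level $k+n$, possibly belonging to a different basis.
We call the pair $(U,U')$ \emph{inner} if $U'$ lies in the interior of one of the cells which form $U$.
We call it \emph{crossing} if the two sets meet but the pair is not inner.
Sets with different indices are counted separately.

\begin{lemma}\label{lem:count}
Each $U$ belongs to $O(2^{nd})$ inner pairs and to $O(2^{n(d-1)})$ crossing pairs.
Each $U'$ belongs to $O(1)$ pairs of either kind.
\end{lemma}

\begin{proof}
The set $U$ consists of $O(2^{nd})$ cells of level $k+n+c$.
In a crossing pair the connected set $U'$ meets the boundary of one of the cells forming $U$, and these boundaries are covered by $O(2^{n(d-1)})$ cells of level $k+n+c$.
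Finally, $U'$ is covered by $O(1)$ cells of level $k+c$.
Now apply the second part of (W1).
\end{proof}

We also need a textbook fact on univariate quasi-interpolants \cite[Ch.~5, \S4 and Ch.~7, \S7]{DL}:
for $E\ge2$ and $j\in\N_0$ there is a linear map $R\colon C[0,1]\to S^E_j$ such that
\begin{equation}\label{eq:quasi}
\|Rf\|_\infty\lesssim\|f\|_\infty
\qquad\text{and}\qquad
\|f-Rf\|_\infty\lesssim2^{-jr}\|f^{(r)}\|_\infty ,
\end{equation}
the latter for $f\in W^r_\infty(0,1)$ and $r=1,\dots,E$. The constants depend only on $E$.

\begin{lemma}\label{lem:approx}
Let $D,E\ge2$ and $r:=\min\{D-1,E\}$.
For $g\in\Sp^D_k$ and $j\ge k$ there is $v\in\Sp^E_j$ with $\|g-v\|_\infty\lesssim2^{-(j-k)r}\|g\|_\infty$.
\end{lemma}

\begin{proof}
Add to $Rf$ the affine function which interpolates $f-Rf$ at $0$ and $1$, and then average the resulting operator with its conjugate under $x\mapsto1-x$.
Both steps preserve \eqref{eq:quasi}.
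So we may assume that $R$ preserves the two endpoint values and commutes with this reflection.

Let $R_\nu$ denote $R$ acting in the variable $x_\nu$, and put $T:=R_1\cdots R_d$.
Then $T$ commutes with the symmetries of the cube, and the values of $Tf$ on a face depend only on those of $f$ on that face.
In the situation of \eqref{eq:glue} we have $g_i=g_l\circ\pi$ on $F$, and hence $Tg_i=(Tg_l)\circ\pi$ on $F$.
Thus $v_i:=Tg_i$ defines a function $v\in\Sp^E_j$.
Since $I-T=\sum_\nu R_1\cdots R_{\nu-1}(I-R_\nu)$ and $S^D_k\subset W^r_\infty$,
\[
\|g_i-v_i\|_\infty\lesssim2^{-jr}\sum_{\nu=1}^d\|\partial_\nu^rg_i\|_\infty\lesssim2^{-jr}\,2^{kr}\,\|g\|_\infty .
\]
The last step is Markov's inequality for polynomials on each knot interval.
\end{proof}

\subsection{Embeddings and equivalence}

\begin{theorem}\label{thm:embedding}
Let $\Psi$ and $\Phi$ be spline wavelet bases of orders $D$ and $E$, respectively.
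Then $\BPsi\hookrightarrow\BPhi$ for all admissible $(\alpha,p,q)$ with
\[
\alpha<s:=\begin{cases}D-1+1/p,&D<E,\\ \infty,&D=E,\\ E,&D>E.\end{cases}
\]
\end{theorem}

\begin{proof}
\emph{Step 1 (reduction to blocks).}
Let $M_{j,k}$ be the finite matrix with entries
\[
m_{\xi,\eta}:=\distr{\psi_{k,\eta}}{\tilde\phi_{j,\xi}},\qquad\xi\in\nabla^\Phi_j,\ \eta\in\nabla^\Psi_k ,
\]
and put $n:=|j-k|$.
We shall find $\delta>0$ such that
\begin{equation}\label{eq:block}
2^{(j-k)\beta}\,|M_{j,k}\,a|_p\lesssim2^{-\delta n}\,|a|_p\qquad\text{for all vectors }a .
\end{equation}
This suffices.
Indeed, let $a_k$ and $b_j$ be the coefficient vectors of $u\in\BPsi$ with respect to $\Psi$ and $\Phi$.
The $\Psi$-expansion of $u$ converges in $L_2(\Gamma)$, so $b_j=\sum_kM_{j,k}a_k$.
For $\lambda:=\min\{1,p,q\}$ the functional $|\cdot|_p^\lambda$ is subadditive, and therefore
\[
\bigl(2^{j\beta}|b_j|_p\bigr)^\lambda\lesssim\sum_{k=0}^\infty2^{-\delta\lambda|j-k|}\bigl(2^{k\beta}|a_k|_p\bigr)^\lambda .
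\]
Convolution with a summable sequence is bounded on $\ell_{q/\lambda}$, which gives the embedding.

\emph{Step 2 (sparsity).}
An entry vanishes unless $U^\Psi_{k,\eta}$ and $U^\Phi_{j,\xi}$, with the coarser set listed first, form an inner or a crossing pair.
We name the entries accordingly.
If $j\ge k$, then each row has $O(1)$ non-zero entries by Lemma~\ref{lem:count}.
So $|(M_{j,k}a)_\xi|^p\lesssim\sum_\eta|m_{\xi,\eta}a_\eta|^p$, and summation over $\xi$ yields
\begin{equation}\label{eq:col}
|M_{j,k}\,a|_p\lesssim\max_\eta|m_{\cdot,\eta}|_p\;|a|_p ,\qquad j\ge k.
\end{equation}
If $j<k$, then each column has $O(1)$ non-zero entries.
Put $1/p':=\max\{0,1-1/p\}$.
By H\"older's inequality, or by $|\cdot|_1\le|\cdot|_p$ if $p\le1$, we have
$|(M_{j,k}a)_\xi|^p\le|m_{\xi,\cdot}|_{p'}^p\sum_{\eta:\,m_{\xi,\eta}\neq0}|a_\eta|^p$.
Summation over $\xi$ now yields
\begin{equation}\label{eq:row}
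|M_{j,k}\,a|_p\lesssim\max_\xi|m_{\xi,\cdot}|_{p'}\;|a|_p ,\qquad j<k.
\end{equation}
By (W1) and (W2), primal and dual wavelets of level $l$ have $L_1$-norm $O(2^{-ld/2})$.
Pairing the $L_1$-norm of the finer function with the maximum norm of the coarser one gives
\begin{equation}\label{eq:trivial}
|m_{\xi,\eta}|\lesssim2^{-nd/2}.
\end{equation}
Together with Lemma~\ref{lem:count}, these bounds prove \eqref{eq:block} for $n<2c$, whatever $\delta$ is.
From now on let $n\ge2c$.

\emph{Step 3 (case $j>k$).}
By (W3), $\psi_{k,\eta}\in\Sp^D_{k+c}$ and $\tilde\phi_{j,\xi}\perp\Sp^E_{j-c}$, where $j-c\ge k+c$.
If $D=E$, this means that $M_{j,k}=0$.
Otherwise, Lemma~\ref{lem:approx} provides $v\in\Sp^E_{j-c}$ with
\[
|m_{\xi,\eta}|=|\distr{\psi_{k,\eta}-v}{\tilde\phi_{j,\xi}}|\lesssim2^{-nr}\,2^{kd/2}\,2^{-jd/2}=2^{-n(d/2+r)} .
\]
If $D>E$, then $r=E$ and a column has $O(2^{nd})$ non-zero entries.
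If $D<E$, then $r=D-1$, and the inner entries vanish by (W4), because $\psi_{k,\eta}$ is a polynomial of coordinate degree less than $D$ on each cell of level $k+c$.
Only $O(2^{n(d-1)})$ entries of a column remain.
In both cases
\[
|m_{\cdot,\eta}|_p\lesssim2^{-n(d/2-d/p+s)}=2^{-n\beta}\,2^{-n(s-\alpha)} .
\]
By \eqref{eq:col}, the bound \eqref{eq:block} holds with $\delta=s-\alpha>0$.

\emph{Step 4 (case $j<k$).}
If $p\le1$, then \eqref{eq:row}, \eqref{eq:trivial} and $\beta\ge0$ give \eqref{eq:block} with $\delta=d/2$.
Let $p>1$.
For an inner entry, $U^\Psi_{k,\eta}$ lies inside one patch, where it has diameter $O(2^{-k})$.
By (W4) we may subtract from $\tilde\phi_{j,\xi}$ one of its values on this set, so (W2) improves \eqref{eq:trivial} by the factor $2^{-n\epsilon}$.
For crossing entries we keep \eqref{eq:trivial}.
Lemma~\ref{lem:count} then gives
\[
|m_{\xi,\cdot}|_{p'}\lesssim2^{-nd/2}\bigl(2^{-n\epsilon}\,2^{nd/p'}+2^{n(d-1)/p'}\bigr)
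=2^{n(\beta-\alpha)}\bigl(2^{-n\epsilon}+2^{-n/p'}\bigr).
\]
By \eqref{eq:row}, the bound \eqref{eq:block} holds with $\delta=\alpha+\min\{\epsilon,1/p'\}>0$.
Taking the smallest of the values of $\delta$ obtained above completes the proof.
\end{proof}

Applying Theorem~\ref{thm:embedding} in both directions gives our main result.

\begin{theorem}\label{thm:main}
Let $\Psi$ and $\Phi$ be spline wavelet bases on a patchwise smooth manifold $\Gamma$, for example any two bases as in \textup{(E)}.
Let $(\alpha,p,q)$ be admissible and suppose that
\[
D^\Psi=D^\Phi\qquad\text{or}\qquad\alpha<\min\{D^\Psi,D^\Phi\}-1+\min\{1,1/p\}.
\]
Then $\BPsi=\BPhi$ with equivalent quasi-norms.
\end{theorem}

\begin{remark}
If both bases carry homogeneous Dirichlet conditions on the same union of patch faces, include these conditions in the definition of $\Sp^D_j$.
The proof is unchanged, since the operator $T$ in Lemma~\ref{lem:approx} preserves zero values on faces.
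\hfill$\square$
\end{remark}

\section{Limits of the equivalence}\label{sect:limits}

This section is not needed for Theorem~\ref{thm:main}.
It shows that the condition in that theorem is also necessary when $p\ge1$.

\begin{prop}\label{prop:sharp}
Let $\Psi$ and $\Phi$ be spline wavelet bases of orders $D<E$.
If $(\alpha,p,q)$ is admissible, $p\ge1$, and $\alpha\ge s:=D-1+1/p$, then $\BPsi$ is not contained in $\BPhi$.
\end{prop}

\begin{proof}
\emph{Step 1 (a necessary condition).}
Put $e_j(u):=\inf\{\|u-v\|_p\mid v\in\Sp^E_j\}$.
Let $u\in\BPhi$ have coefficient vectors $b_l$.
By (W1) and (W2), the part of its expansion on level $l$ has $L_p$-norm $O(2^{l(d/2-d/p)}|b_l|_p)$.
By (W3), this part belongs to $\Sp^E_j$ if $l\le j-c$.
Hence, for $j\geq c$,
\[
e_j(u)\lesssim\sum_{l>j-c}2^{-l\alpha}\,2^{l\beta}|b_l|_p\lesssim2^{-j\alpha}\sup_{l>j-c}2^{l\beta}|b_l|_p .
\]
So $2^{js}e_j(u)$ is bounded, and it tends to zero unless $(\alpha,q)=(s,\infty)$.

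\emph{Step 2 (test functions).}
Let $N$ be the $d$-fold tensor product of the B-spline of order $D$ with knots $2D,2D+1,\dots,3D$.
Fix $k_0$ with $2^{k_0}>3D$.
For $k\ge k_0$ let $g_k$ equal $2^{kd/p}N(2^kx)$ in the coordinates of the first patch, and zero elsewhere.
Then $g_k\in\Sp^D_k$, $\|g_k\|_p\sim1$, and the supports $Q_k=2^{-k}[2D,3D]^d$ are pairwise disjoint.
We claim that
\begin{equation}\label{eq:lower}
\|g_k-v\|_{L_p(Q_k)}\gtrsim2^{-(j-k)s}\qquad\text{for all }v\in\Sp^E_j,\ j\ge k .
\end{equation}
Let $t:=(2D+1)2^{-k}$ and $h:=2^{-j}$, and fix $x'=(x_2,\dots,x_d)$.
The function $w:=(g_k-v)(\cdot,x')$ is a polynomial of degree less than $E$ on each of $[t-h,t]$ and $[t,t+h]$.
Since $v(\cdot,x')\in C^{D-1}$, the jump $J(x')$ of $w^{(D-1)}$ at $t$ is that of $\partial_1^{D-1}g_k$.
Scaling and the equivalence of norms in finite dimensions give
\[
\int_{t-h}^{t+h}|w|^p\,dx_1\gtrsim h^{(D-1)p+1}|J(x')|^p=h^{sp}|J(x')|^p .
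\]
The derivative of order $D-1$ of a B-spline of order $D$ has a non-zero jump at each of its knots.
Thus $\int|J|^p\,dx'\sim2^{kd+k(D-1)p-k(d-1)}=2^{ksp}$, and \eqref{eq:lower} follows by integration in $x'$.

\emph{Step 3 (conclusion).}
If $(\alpha,q)\neq(s,\infty)$, take $u:=g_{k_0}$.
By (W3) its $\Psi$-expansion is finite, so $u\in\BPsi$.
But $2^{js}e_j(u)\gtrsim1$ by \eqref{eq:lower}, so $u\notin\BPhi$.

If $(\alpha,q)=(s,\infty)$, take $u:=\sum_{k\ge k_0}2^{-ks}g_k$.
The series converges in $L_2(\Gamma)$, since $\|g_k\|_2\sim2^{k(d/p-d/2)}$ and $s>d/p-d/2$ by admissibility.
Summing the $p$th powers of \eqref{eq:lower} over $k_0\le k\le j$ gives $e_j(u)^p\gtrsim(j-k_0+1)\,2^{-jsp}$.
Hence $u\notin\BPhi$.
On the other hand, let $w_j$ be the part of the series with $k>j-c$, so that $\|w_j\|_p\lesssim2^{-js}$.
By (W3) and H\"older's inequality,
\[
|\distr u{\tilde\psi_{j,\xi}}|=|\distr{w_j}{\tilde\psi_{j,\xi}}|\lesssim2^{-j(d/2-d/p)}\,\|w_j\|_{L_p(U^\Psi_{j,\xi})} .
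\]
The sets $U^\Psi_{j,\xi}$ have bounded overlap, so the coefficient vectors $a_j$ of $u$ satisfy $2^{j\beta}|a_j|_p\lesssim2^{js}\|w_j\|_p\lesssim1$.
Thus $u\in\BPsi$.
\end{proof}

For $p\le2$ we have $D_*-1/2\le D_*-1+\min\{1,1/p\}$.
Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} therefore decide every case of (E).

\begin{corollary}
Under the hypotheses of \textup{(E)}, its conclusion holds if and only if $(\alpha,p)$ and the orders do not satisfy \eqref{eq:exception}.
\end{corollary}

\begin{example}
Let $d=2$, $D^\Psi=2$ and $D^\Phi=3$, with dual orders so large that $\tilde\gamma>1$.
The tuple $(\alpha,p,q)=(7/5,4,2)$ meets all hypotheses of (E).
Yet a bilinear hat function on a dyadic grid inside a patch belongs to $\BPsi$ and not to $\BPhi$, because $7/5>1+1/4$.
\hfill$\square$
\end{example}

\begin{remark}
The discrepancy arises in Step~3 of the proof of \cite[Thm.~4.2]{W}.
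There an inverse inequality for a coarse wavelet is applied on a cube of the fine scale, which leads to $|m_{\xi,\eta}|\lesssim2^{-n(d/2+\sigma)}$ for exponents $\sigma$ up to $D-1/2$.
For $D<E$, however, the crossing entries in general allow only $\sigma\le D-1$.
What compensates for this is their small number, and it gains $1/p$ instead of $1/2$.
\hfill$\square$
\end{remark}

\section{Appendix}

It remains to relate Definition~\ref{def:basis} to the bases of \cite{DS,HS,CTU1,CTU2}.
We use these constructions, and the underlying spline systems on the interval \cite{DKU}, through the following description, which we quote and do not reprove; see also the summaries in \cite[Sect.~3.2]{DW} and \cite[Sect.~3.2]{W}.
Let $\theta$ be the cardinal B-spline of order $D$ and $\tilde\theta$ its compactly supported dual generator.
Put $h_j:=2^{-j-j_0}$, where $j_0$ accounts for the coarsest grid.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
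\item The univariate primal space $X_j\subseteq S^D_{j+j_0}$ contains the polynomials of degree less than $D$.
It is spanned by \emph{interior} B-splines $\theta(\cdot/h_j-m)$, which omit only $O(1)$ translates at each end of $[0,1]$, and by boundary functions supported within $O(h_j)$ of an endpoint.
\item The primal space $V_j$ consists of the continuous functions on $\overline\Gamma$ whose pullbacks lie in $X_j\otimes\dots\otimes X_j$.
Primal wavelets of level $j$ lie in $V_{j+1}$.
For $j\ge1$, dual wavelets of level $j$ are orthogonal to $V_j$.
\item The indices of level $j$ are attached to points of the grid of width $h_{j+1}$, with $O(1)$ indices per point.
Primal and dual wavelets are supported within $O(1)$ grid cells of their point.
On each patch they are combinations, with coefficients $O(2^{jd/2})$, of $O(1)$ tensor products of the functions $\theta(\cdot/h_{j+1}-m)$ and $\tilde\theta(\cdot/h_{j+1}-m)$, respectively.
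\item Let $j\ge1$, and let the point be more than a fixed number of grid cells away from the patch boundaries.
Then the primal wavelet annihilates polynomials of coordinate degree less than $\tilde D$, and the dual wavelet annihilates those of coordinate degree less than $D$.
\end{enumerate}
The three constructions differ in how the wavelets near an interface are chosen, which this description leaves open.

\begin{proof}[Proof (of Lemma~\ref{lem:constructions})]
Let $U_{j,\xi}$ be the union of all cells of width $h_{j+1}$ which can be reached from the grid point of $\xi$ by a chain of at most $K$ touching cells.
For a large fixed $K$ and $c>j_0$, (C3) gives (W1) and (C4) gives (W4).
Since $\tilde\gamma>1/2$, Sobolev's embedding on the line shows that $\tilde\theta$ is H\"older continuous, so (C3) gives (W2).
The first half of (W3) follows from (C1) and (C2).

For the second half it suffices, by (C2), to show that $S^D_{j-c}\subseteq X_j$ for $j\ge c$ if $c$ is large.
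A function $f\in S^D_{j-c}$ agrees with polynomials $P_0$ and $P_1$ on the intervals of length $2^{c-j-1}$ at $0$ and at $1$, respectively.
For large $c$ these intervals contain the supports of the boundary functions and of the omitted translates in $[0,1]$.
Expand $P_0,P_1\in X_j$ as in (C1).
Subtract from $f$ the left boundary terms of $P_0$ and the right boundary terms of $P_1$.
On each of the two intervals the remainder agrees with a combination of interior B-splines.
By local linear independence of B-splines, its B-spline expansion contains none of the omitted translates.
Hence the remainder lies in $X_j$, and so does $f$.
\end{proof}

\end{document}
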